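\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{eg}[equation]{Example}

\newcommand{\Cat}{\mathsf{Cat}_\omega}
\newcommand{\Catf}{\mathsf{Cat}^{\mathrm f}_\omega}
\newcommand{\sCat}{\mathsf{sCat}_\omega}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
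\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{An $(\infty,n)$-Categorical Colimit Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a colimit of strict $n$-categories to be a colimit of weak $(\infty,n)$-categories. The shape of the diagram and its functors are arbitrary. We assume only that the strict colimit is \emph{well-founded}: its cells cannot be factored indefinitely. Every computad and every finite acyclic $n$-category is well-founded.

For pasting diagrams the answer is elementary. A cocone which collapses no cell is a weak colimit if and only if it induces a homotopy colimit on pointed sets of generators. A strict pushout of finite pasting diagrams, along any two functors, is a pushout of flagged $(\infty,n)$-categories if and only if the numbers of generators add up. More generally, one can decide by counting whether a finite presentation of a pasting diagram is homotopy coherent.

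These results follow from a Nakayama lemma for $(\infty,n)$-categories, which also gives a canonical weak cell structure to every well-founded strict $n$-category, free or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A colimit of strict $n$-categories can be written down by generators and relations. A colimit of weak $(\infty,n)$-categories is defined by a localization, and is seldom computable unless it agrees with a strict one. A good deal of the basic theory rests on a short list of colimits for which this agreement has been verified, and the general question is regarded as hard \cite{GOR}. We give a necessary and sufficient criterion, valid whenever the strict colimit is well-founded. Our results continue three lines of earlier work.

\begin{enumerate}
\item[(A)] \emph{Pasting theorems} say that certain computads are \emph{homotopy computads}: the cell attachments which build them are weak pushouts as well as strict ones. See \cite{Col,HORR} for dimension $2$ and \cite{Mae} for the orientals. Campion \cite{Cam} treats a class in all dimensions which contains the strong Steiner complexes, by showing that a poset $\Sd(\nu)$ of decompositions of each composite cell $\nu$ is contractible. Chanavat \cite{Cha} treats directed complexes with frame-acyclic molecules, and \cite[Theorem 6.1.12]{Mod} characterizes homotopy computads in terms of weak computads. All of these results concern free categories.

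\item[(B)] \emph{Preservation theorems} show that particular strict colimits are weak ones \cite{Rez,BSP,OR,Lou}. The closest to ours is \cite[Theorem C]{Cam}, which applies to a pushout of pasting diagrams in which one leg is a folk cofibration and the other is monic. Such conditions are sufficient, but far from necessary.

\item[(C)] \emph{Coherence theorems} say that a list of generators and relations needs no higher relations. For groups this is asphericity, and there is a classical numerical test: if a group has one finite aspherical presentation, then every presentation of the same deficiency is aspherical.
\end{enumerate}

Our first result removes the freeness hypothesis from (A). Here $\Sigma$ is the categorical suspension, $\G_d=\Sigma^d(*)$ is the $d$-globe, and $\Catf$ is the $\infty$-category of flagged $(\infty,\omega)$-categories. We call $C$ \emph{monotone} if no cell has a factor of larger dimension.

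\begin{thma}[see Theorem \ref{thm:cells} and Proposition \ref{prop:formula}]
Let $C$ be a well-founded strict $\omega$-category. Then $C$ is built in $\Catf$ from the empty category by one pushout for each cell $\nu$, along a map
\[ \Sigma^d M_\nu \longrightarrow \G_d, \qquad d=\dim\nu . \]
If $C$ is monotone, then $M_\nu$ is the classifying space of the category $\Sd(\nu)$ of reduced proper decompositions of $\nu$.
\end{thma}

We call $M_\nu$ the \emph{category of composites} of $\nu$. If it is empty we attach a generator, if it is contractible we do nothing, and if it has two points we impose a relation.

The main result settles (B) for well-founded colimits. Call a strict functor \emph{non-collapsing} if it preserves the dimension of every cell. For a computad $X$, let $\Gen(X)$ be its set of generators with a base point added. A non-collapsing functor acts on $\Gen$ by sending a generator to its image if that is a generator, and to the base point otherwise.

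\begin{thmb}[see Theorem \ref{thm:criterion}, Corollary \ref{cor:explicit} and Theorem \ref{thm:computads}]
Let $C$ be a well-founded strict $\omega$-category. There are colimit-preserving functors
\[ Q_\nu\colon (\Catf)_{/C}\longrightarrow (\Catf)_{M_\nu/}, \]
one for each cell $\nu$, such that a cocone $f_i\colon X_i\to C$ is a colimit in $\Catf$ if and only if $\colim_i Q_\nu X_i$ is terminal for every $\nu$. It is a colimit after Rezk completion if and only if these objects are terminal after Rezk completion.

If $C$ is monotone, the $X_i$ are strict and the $f_i$ are non-collapsing, then both conditions say that every square
\[
\begin{tikzcd}
\hocolim_i \coprod_{f_i(c)=\nu}|\Sd(c)| \ar[r]\ar[d] & \hocolim_i f_i^{-1}(\nu)\ar[d]\\
{|\Sd(\nu)|}\ar[r] & {*}
\end{tikzcd}
\]
is a homotopy pushout of spaces. If moreover $C$ and the $X_i$ are homotopy computads, they say that $\hocolim_i\Gen(X_i)\to\Gen(C)$ is an equivalence of pointed spaces.
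\end{thmb}

Theorem \ref{thm:computads} also makes the flagged criterion explicit for collapsing functors between homotopy computads. For pushouts it reduces to a count, as in (C). Write $\#X$ for the total number of generators of a finite computad $X$.

\begin{thmc}[see Theorem \ref{thm:count} and Corollary \ref{cor:pushout}]
Consider a strict pushout of finite homotopy computads, along arbitrary functors:
\[
\begin{tikzcd}
A\ar[r]\ar[d] & B\ar[d]\\ C\ar[r] & D.
\end{tikzcd}
\]
Then $\#A+\#D\geq \#B+\#C$, with equality if and only if the square is a pushout in $\Catf$.

More generally, suppose that a well-founded strict $\omega$-category has a finite coherent presentation. Then no finite presentation of it has larger deficiency, and the coherent ones are exactly those of the same deficiency.
\end{thmc}

\subsection*{Well-founded $\omega$-categories}
Well-foundedness (Definition \ref{def:wf}) is a higher-dimensional relative of Leroux's M\"obius condition \cite{Ler}. It holds for every computad, with no condition on loops or identities, and for every finite acyclic $n$-category. It excludes nontrivial isomorphisms and retractions, so we do not treat all strict colimits. Some restriction is needed: Theorem C fails for the walking retraction (Example \ref{eg:ret}). The hypothesis concerns only the vertex of the cocone. The $X_i$ in the first part of Theorem B are arbitrary weak categories.

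\subsection*{Flagged $(\infty,n)$-categories}
As in \cite{Cam}, we work mainly before Rezk completion, with the flagged categories of \cite{AF}. A flagged colimit remains a colimit after completion. In the explicit criteria the converse holds for non-collapsing functors, but it can fail for collapsing ones (Example \ref{eg:pushouts}). We take $n=\omega$ throughout. This covers finite $n$, because the inclusions of flagged or complete $(\infty,n)$-categories into their $\omega$-dimensional counterparts are fully faithful and preserve colimits.

\subsection*{Applications}
The equality in Theorem C holds as soon as one leg is injective on Steiner's chain complexes. This recovers the preservation theorem of \cite{Cam} for finite homotopy computads, without its hypothesis on the second leg. It also covers every pushout along a split monomorphism. Since the Segal conditions are pushouts of this kind, we obtain a transfer principle (Corollary \ref{cor:transfer}): any colimit-preserving construction on strict $\omega$-categories which sends Joyal's category $\Theta$ to finite homotopy computads defines a construction on flagged ones, with nothing further to check.

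\subsection*{Outline of Proofs}
Let $E\to C$ be a map which is known to be an equivalence over the proper factors of $\nu$. The cells of $E$ over $\nu$ then form a flagged $\omega$-category $F_\nu E$, and we want to know whether it is terminal. The functor $F_\nu$ does not preserve colimits, since a colimit creates new composites. The functor $Q_\nu$ corrects this by adjoining in advance all composites of $\nu$ that exist in $C$. It preserves colimits, and it agrees with $F_\nu$ on maps $E\to C$ as above. Well-founded induction gives a Nakayama lemma: $E\to C$ is an equivalence if every $Q_\nu E$ is terminal. Theorems A and B follow. For Theorem C we show that the obstruction to $Q_\nu E$ being terminal is a free abelian group, and compute its rank.

The use of $\Theta$-shaped decompositions comes from \cite{Cam}. Detecting equivalences on indecomposables is a familiar method for $E_k$-algebras \cite{GKRW}, where splitting complexes play the role of $\Sd(\nu)$. See \cite{HNP} for an obstruction theory of general $(\infty,n)$-categories. The pasting theorems in (A) are not used in our proofs. They supply the examples of homotopy computads.

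\subsection*{Outline of Paper}
Section \ref{sec:wf} is purely strict, and studies decompositions of a cell in a well-founded $\omega$-category. Section \ref{sec:weak} is independent of it, and collects general facts on weak $\omega$-categories. In Section \ref{sec:Q} we construct $Q_\nu$ and prove Theorem A and the general form of Theorem B. In Section \ref{sec:computads} we specialize to computads and prove Theorem C.

\subsection{Notation and Conventions}
We write $\sCat$ for the ordinary category of strict $\omega$-categories. A cell is identified with its identities. Thus each cell $c$ has a dimension, its sources and targets satisfy $\partial^\pm_kc=c$ for $k\ge\dim c$, and a functor $\G_m\to C$ is a cell of dimension at most $m$. The composite $b\circ_k a$ is defined when $\partial_k^+a=\partial_k^-b$. A \emph{computad} means a strict $\omega$-category freely generated by a computad. Presheaves take values in spaces, and spaces are regarded as constant presheaves. The classifying space of a category $\cD$ is $|\cD|$, and $D(\Z)$ is the derived $\infty$-category of $\Z$.

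\section{Well-founded $\omega$-categories}\label{sec:wf}

All categories in this section are strict. After giving examples of well-founded categories, we divide the decompositions of a cell into trivial and proper ones. The description of the trivial ones (Lemma \ref{lem:trivial}) underlies the construction of $Q_\nu$. Lemma \ref{lem:reduced} is needed only for the explicit formulas of Proposition \ref{prop:formula}.

\begin{Def}\label{def:wf}
The \emph{factor preorder} on the cells of $C$ is generated by the relations $a\le b\circ_ka$ and $b\le b\circ_ka$. We say that $C$ is \emph{well-founded} if there is a function $w$ from cells to ordinals such that
\[ w(a)<w(b\circ_k a)\ \text{ if }\dim b>k,\qquad w(b)<w(b\circ_k a)\ \text{ if }\dim a>k. \]
We say that $C$ is \emph{monotone} if $a\le c$ implies $\dim a\le\dim c$.
\end{Def}

Note that $\partial_k^\pm c\le c$, and that functors preserve $\le$.

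\begin{obs}\label{obs:wf}
Let $C$ be well-founded. Since $b\circ_ka=a$ when $\dim b\le k$, and dually, a relation $a\le c$ implies $a=c$ or $w(a)<w(c)$. We obtain the following.
\begin{enumerate}
\item[(W1)] The relation $\le$ is a partial order without infinite descending chains.
\item[(W2)] If $b\circ_ka=a$ then $\dim b\le k$, and dually.
\item[(W3)] If $\dim(b\circ_ka)\le k$, then $b\circ_ka=\partial_k^-a\le a$, so $b\circ_ka=a$, and likewise $b\circ_ka=b$. Hence objects have no proper factors, and all isomorphisms in $C$ are identities.
\end{enumerate}
The hom-categories of $C$ are well-founded, by means of the same $w$. If $f\colon X\to C$ is non-collapsing, then $X$ is well-founded by means of $wf$, and $f$ sends proper factors to proper factors. If in addition $C$ is monotone, so is $X$.
\end{obs}

Following Steiner \cite{Ste}, let $\lambda_mX$ be the abelian group generated by symbols $[c]$ for the cells of dimension at most $m$, subject to $[b\circ_ka]=[a]+[b]$ for $k<m$. Cells of dimension less than $m$ have class zero. The functor $\lambda_m$ preserves strict colimits, and for a computad $X$ the group $\lambda_mX$ is free on the $m$-dimensional generators.

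\begin{prop}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item Every computad is well-founded and monotone.
\item Suppose that $C$ has finitely many cells and is \emph{acyclic}: there are no $k\ge0$, $r\ge1$ and cells $(c_i)_{i\in\Z/r}$ of dimension greater than $k$ with $\partial_k^+c_i=\partial_k^-c_{i+1}$ for all $i$. Then $C$ is well-founded.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We count occurrences of generators, as in \cite{Mak}. A cell $c$ of dimension at most $m$ is a composite of generators of dimension at most $m$. So $[c]\in\lambda_m$ is a sum of generators which are factors of $c$, and this sum is nonempty if and only if $\dim c=m$. For any cell $c$, let $\ell_m(c)$ be the number of terms in $[\partial_m^-c]$. Put
\[ w(c)=\cdots+\omega^2\ell_2(c)+\omega\,\ell_1(c)+\ell_0(c). \]
For $m>k$ we have $\ell_m(b\circ_ka)=\ell_m(a)+\ell_m(b)$. If $\dim b=j>k$, then $w(b\circ_ka)$ and $w(a)$ have the same coefficients above degree $j$, and the former has the larger coefficient in degree $j$. The other inequality is symmetric. Monotonicity holds because $\dim c$ is the degree of $w(c)$.

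(2) Let $n_k(c)$ be the greatest length of a $\circ_k$-composable sequence of cells of dimension greater than $k$ from $\partial_k^-c$ to $\partial_k^+c$. It is finite, and it is positive if $\dim c>k$. If $c=b\circ_ka$, then $n_j(c)=n_j(a)=n_j(b)$ for $j<k$, and $n_k(c)\ge n_k(a)+n_k(b)$. Order the finitely many sequences $(n_0(c),n_1(c),\dots)$ lexicographically to obtain $w$.
\end{proof}

\subsection{Decompositions of a cell}

We recall the wreath product description of $\Theta\subset\sCat$ \cite{Ber}. An object $\theta=[q](\theta_1,\dots,\theta_q)$ has objects $0,\dots,q$ and hom-categories $\theta(i,j)=\theta_{i+1}\times\dots\times\theta_j$ for $i\le j$. We call $\theta_l$ its $l$th \emph{column}. A map $\theta'\to\theta$ consists of an order-preserving $\phi\colon[q']\to[q]$ and maps $f_{lm}\colon\theta'_l\to\theta_m$ for $\phi(l-1)<m\le\phi(l)$.

A cell of $\theta$ is an object or a tuple $(c_{i+1},\dots,c_j)$ of cells of consecutive columns. The \emph{atoms}, or generators, are the objects and the atoms of the columns. The \emph{leaves} are the maximal atoms. The \emph{big cell} $\beta$ is the tuple $(\beta_1,\dots,\beta_q)$ of big cells of the columns, or the unique object if $q=0$. A map is \emph{active} if it preserves big cells.

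Composition $\circ_0$ concatenates tuples, and the other compositions act entrywise. Hence $c'\le c$ if and only if the interval of $c'$ lies in that of $c$ and $c'_l\le c_l$ in each column of $c'$. In particular every cell is a factor of $\beta$. The factors of a cell $c$ form a subcategory $\theta_c\in\Theta$ with big cell $c$, whose atoms are atoms of $\theta$. It is a globe if and only if $c$ is an atom.

\begin{Def}
The \emph{composite} of $x\colon\theta\to C$ is $x(\beta)$. For a cell $\nu$ of $C$, let $\cN_\nu\subseteq\Theta/C$ be the full subcategory of the $x$ with composite $\nu$. Such an $x$ is \emph{trivial} if it sends some atom to $\nu$, and \emph{proper} otherwise. These form full subcategories $\cT_\nu$ and $\cP_\nu$. We say that $x$ is \emph{reduced} if $\dim x(a)=\dim a$ for each leaf $a$. Let $\Sd(\nu)\subseteq\cP_\nu$ be the full subcategory of reduced objects.
\end{Def}

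When reduced maps are monic, $\Sd(\nu)$ is the poset of the same name in \cite{Cam}. Let $\cE_d\subseteq\Theta/\G_d$ be the full subcategory of maps whose composite is the top cell.

\begin{lem}\label{lem:E}
Each $p\colon\theta\to\G_d$ in $\cE_d$ sends some atom to the top cell, and is determined by the set of such atoms. The functor $\Sigma^d\colon\Theta\to\cE_d$ is fully faithful and has a left adjoint $r$. The unit $u\colon\theta\to\Sigma^dr(p)$ has a section $s$ which sends atoms to atoms, and whose image contains every atom over the top cell.
\end{lem}
\begin{proof}
For $d=0$ we have $\cE_0=\Theta$. For $d>0$, the map $p$ amounts to the index $l$ of the one column which is not collapsed, together with an object $p_l\colon\theta_l\to\G_{d-1}$ of $\cE_{d-1}$. The atoms over the top cell are those of $p_l$. A morphism $p\to\Sigma^d\zeta$ is the same as a morphism $p_l\to\Sigma^{d-1}\zeta$. All claims follow by induction, with $r(p)=r(p_l)$ and with $s$ landing in the $l$th column.
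\end{proof}

\begin{lem}\label{lem:trivial}
Let $\nu$ be a cell of dimension $d$ in a well-founded $C$. Composition with $\nu\colon\G_d\to C$ is an isomorphism $\cE_d\cong\cT_\nu$. There is no morphism from an object of $\cP_\nu$ to an object of $\cT_\nu$.
\end{lem}
\begin{proof}
The top cell is the only cell of $\G_d$ sent to $\nu$. So by Lemma \ref{lem:E}, the functor $p\mapsto\nu p$ lands in $\cT_\nu$ and is injective on objects. If $f\colon x\to\nu p$ is a morphism of $\cN_\nu$, then $pf\in\cE_d$ and $x=\nu(pf)$. Thus the functor is fully faithful, and the last claim will follow from surjectivity on objects.

We prove surjectivity by induction on $d$. Let $x\in\cT_\nu$, and let $a$ be an atom with $x(a)=\nu$. If $d=0$, then $x$ is constant by (W3). Otherwise $a$ lies in some column $l$. Let $e$ be a cell in a column $j>l$, and put $c=(a,\beta_{l+1},\dots,\beta_{j-1})$. Then $a\le c\le e\circ_0c\le\beta$, so (W1) gives $x(c)=\nu=x(e)\circ_0x(c)$. By (W2), $x(e)$ is an object. The same holds for $j<l$. Hence $x$ factors through the collapse $\theta\to\Sigma\theta_l$. It is therefore given by a trivial decomposition of $\nu$ in the hom-category $C(\partial_0^-\nu,\partial_0^+\nu)$, where $\nu$ has dimension $d-1$. The inductive hypothesis applies.
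\end{proof}

\begin{lem}\label{lem:reduced}
Let $C$ be well-founded and monotone. Then $\Sd(\nu)$ is reflective in $\cP_\nu$. For $x\in\cT_\nu$ and $y\in\Sd(\nu)$ there is exactly one morphism $x\to y$.
\end{lem}
\begin{proof}
\emph{Step 1. If $y\colon\theta\to C$ is a reduced object of $\cN_\nu$, then $\beta$ is the only cell sent to $\nu$.}
Let $c\neq\beta$. We claim that $\beta$ is a $\circ_k$-composite, in some order, of a cell $c'\ge c$ and a cell $e$ which has a leaf of dimension greater than $k$ as a factor. If $c$ omits the first or last column, take $k=0$ and let $e$ be the big cell of that column. Otherwise $c_l\ne\beta_l$ for some $l$. By induction we have, say, $\beta_l=e_l\circ_kc'_l$, and then
\[ \beta=(\partial_k^+\beta_1,\dots,e_l,\dots,\partial_k^+\beta_q)\circ_{k+1}(\beta_1,\dots,c'_l,\dots,\beta_q). \]
This proves the claim. As $y$ is reduced and $C$ is monotone, $\dim y(e)>k$. So $y(c)\le y(c')<\nu$ by (W2). In particular, every morphism of $\cN_\nu$ with reduced target is active.

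\emph{Step 2. If $f\colon\theta'\to\theta$ is active and $a$ is a leaf with $\dim f(a)=\dim a=h$, then $f(a)$ has a leaf of dimension $h$ as a factor.}
If $h=0$, then $\theta'=\theta=[0]$. Otherwise $a$ lies in a column $l$, and $f(a)$ is the nonempty tuple $(f_{lm}(a))_m$. Each $f_{lm}$ is active, and some entry has dimension $h-1$ in its column. Apply induction to that entry.

\emph{Step 3.} Let $x\colon\theta\to C$ in $\cN_\nu$ have a leaf $a$ with $\dim x(a)<\dim a=h$. The strict pushout $\theta/a$ of $\G_{h-1}\leftarrow\G_h\xrightarrow{a}\theta$ lies in $\Theta$: it is obtained by deleting the leaf. The map $\theta\to\theta/a$ is active and sends atoms onto atoms. So $x$ factors through a unique $x'\colon\theta/a\to C$ in $\cN_\nu$, which is proper if and only if $x$ is.

Let $f\colon x\to y$ have reduced target. If $f(a)$ had dimension $h$, then Steps 1 and 2 and monotonicity would give $\dim x(a)\ge h$. Hence $\dim f(a)<h$, and $f$ factors uniquely through $x'$. Iterating, we obtain a reflection of $x$ into the reduced objects, which preserves both properness and triviality. This proves the first assertion.

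By Step 1, the only reduced trivial object is $\nu\colon\G_d\to C$. A morphism from it to $y\in\Sd(\nu)$ is a cell of dimension at most $d$ which $y$ sends to $\nu$. The only candidate is $\beta$. It has dimension at most $d$, because every leaf does by monotonicity.
\end{proof}

\section{Preliminaries on weak $\omega$-categories}\label{sec:weak}

This section provides two tools. Lemma \ref{lem:descend} constructs colimit-preserving functors on flagged $\omega$-categories, and Lemma \ref{lem:hurewicz} recognizes the terminal one.

The \emph{spine} $\Sp\theta\subseteq\theta$ is the union, in $\Psh(\Theta)$, of the globes $\theta_a$ over the atoms $a$. The $\infty$-category $\Catf$ consists of the presheaves which are local for the spine inclusions \cite{Rez,AF}, and $L\colon\Psh(\Theta)\to\Catf$ is the localization. The same definition with the category $\Theta_k$ of objects of dimension at most $k$ gives $\mathsf{Cat}^{\mathrm f}_k$. The set-valued objects of $\Catf$ form $\sCat$, and we write $\tau\colon\Catf\to\sCat$ for the reflection.

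The suspension $\Sigma^d$ extends to a colimit-preserving functor $\Psh(\Theta)\to\Psh(\Theta)_{\partial\G_d/}$. It sends spines to spines and $\partial\G_k$ to $\partial\G_{d+k}$, and its right adjoint takes iterated hom-categories. The full subcategory $\Cat\subset\Catf$ of \emph{complete} objects consists of those which are local for the \emph{Rezk maps} $\Sigma^kJ\to\G_k$, where $J$ is the walking isomorphism. By adjunction, hom-categories of flagged or complete objects are again flagged or complete. Spaces are complete, and so are well-founded strict $\omega$-categories, by (W3).

\subsection{Colimit-preserving functors}

Let $S$ be a set of cells of $\theta$ which is closed under factors. Write $\theta_S\subseteq\theta$ for the subpresheaf of maps whose composite lies in $S$. The set of atoms gives $\Sp\theta$. The set of all cells other than $\beta$ gives a subpresheaf which we denote by $\theta^\circ$; for example $\G_m^\circ=\partial\G_m$. If $c$ is maximal in $S$, then
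\begin{equation}\label{eq:attach}
\theta_S=\theta_{S\setminus\{c\}}\cup_{\theta_c^\circ}\theta_c .
\end{equation}
This is a pushout of set-valued presheaves along monomorphisms, and hence a pushout in $\Psh(\Theta)$.

\begin{lem}\label{lem:descend}
Let $C\in\Catf$, and let $\Phi$ be a colimit-preserving functor on $\Psh(\Theta)_{/C}$. Suppose that for every $\theta\to C$ with $\theta$ not a globe, $\Phi$ inverts at least one of $\Sp\theta\to\theta$ and $\theta^\circ\to\theta$. Then $\Phi$ factors through $L$, and its restriction to $(\Catf)_{/C}$ preserves colimits.
\end{lem}
\begin{proof}
We show that $\Phi$ inverts both maps, by induction on the number of cells of $\theta$. By \eqref{eq:attach}, the inclusion $\Sp\theta\to\theta^\circ$ is a composite of pushouts of maps $\theta_c^\circ\to\theta_c$, where $\theta_c$ is smaller than $\theta$ and is not a globe. So $\Phi$ inverts it, and we conclude by two-out-of-three. As $C$ is local, $(\Catf)_{/C}$ is the localization of $\Psh(\Theta)_{/C}$ at the spine inclusions over $C$.
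\end{proof}

\begin{cor}\label{cor:core}
Restriction to $\Theta_k$ is a colimit-preserving functor $\Catf\to\mathsf{Cat}^{\mathrm f}_k$. In particular, the functor $K\mapsto K_0=K(\G_0)$ to spaces preserves colimits.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:descend} to restriction followed by localization. If $\theta\in\Theta_k$, its spine inclusion is inverted. Otherwise $\theta^\circ\to\theta$ restricts to an isomorphism.
\end{proof}

\begin{lem}\label{lem:ordinary}
Let $C$ be strict, and let $\Phi\colon(\Catf)_{/C}\to\cD$ be a colimit-preserving functor to an ordinary category. Then $\Phi X\to\Phi(\tau X)$ is an isomorphism for every $X$.
\end{lem}
\begin{proof}
For $Y\in\cD$, the functor $\Hom(\Phi(-),Y)$ is represented by some $Z\to C$. Each map $Z(\theta)\to C(\theta)$ has discrete fibers, so $Z$ is strict. Hence $\Hom(\Phi(\tau X),Y)\cong\Hom(\Phi X,Y)$.
\end{proof}

\subsection{Chains}

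Define $\Lambda_k\colon\Psh(\Theta)\to D(\Z)$ by restricting to $\Theta_k$ and then applying the colimit-preserving extension of $\lambda_k\colon\Theta_k\to D(\Z)$. Its values are connective. For $m\le k$, the presheaf $\partial\G_m$ is a colimit of globes of dimension less than $k$, so $\Lambda_k\partial\G_m=0$. For $m>k$, the map $\partial\G_m\to\G_m$ is an isomorphism on $\Theta_k$. Therefore
\begin{equation}\label{eq:chains}
\cofib(\Lambda_k\partial\G_m\to\Lambda_k\G_m)=\begin{cases}\Z&m=k,\\0&m\ne k.\end{cases}
\end{equation}
By \eqref{eq:attach}, $\Lambda_k\Sp\theta$ is the free abelian group on the $k$-dimensional atoms. So $\Lambda_k$ inverts the spine inclusions of $\Theta_k$. By Corollary \ref{cor:core}, it defines a colimit-preserving functor $\Catf\to D(\Z)$. Note that $\Lambda_0K$ is the complex of chains on the space $K_0$.

\begin{lem}\label{lem:hurewicz}
Let $K\in\Catf$. Suppose that $K_0$ is contractible, that $\tau K$ is terminal, and that $\Lambda_kK=0$ for all $k\geq1$. Then $K$ is terminal.
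\end{lem}
\begin{proof}
Let $k\ge1$, and suppose that $K(\G_i)$ is contractible for $i<k$. Let $Y$ be the restriction of $K$ to $\Theta_k$, and let $A=K(\G_k)$. The space $Y(\theta)$ is a product of copies of $A$, one for each $k$-dimensional atom. So the presheaf $\pi_0Y$ satisfies the Segal condition, and is the strict reflection of $Y$. By Corollary \ref{cor:core} and Lemma \ref{lem:ordinary}, this reflection is unchanged on replacing $K$ by $\tau K=*$. Thus $A$ is connected.

Suppose that $\pi=\pi_jA$ is the first nontrivial homotopy group of $A$. The spaces $Y(\theta)$ are naturally pointed by the maps $\theta\to[0]$. The presheaf $\pi_jY$ is a strict $k$-category internal to groups, trivial below dimension $k$. By the Eckmann--Hilton argument, $\pi$ is abelian and every composition is its addition. In other words, $\pi_jY(\theta)=\Hom(\lambda_k\theta,\pi)$.

A diagram of pointed Eilenberg--Mac Lane spaces of a fixed degree is determined by its diagram of homotopy groups. So the levelwise $j$-truncation of $Y$ is the presheaf $W(\theta)=\Map(\lambda_k\theta,\pi[j])$. But $\Map(Y,W)=\Map(\Lambda_kK,\pi[j])$ is contractible. Hence the truncation map $Y\to W$ is null, which contradicts $\pi\ne0$. Thus $A$ is contractible. By induction on $k$ and the Segal condition, $K$ is terminal.
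\end{proof}

\section{Categories of composites}\label{sec:Q}

In this section $C$ is a well-founded strict $\omega$-category and $\nu$ is a cell of dimension $d$. We define $Q_\nu$ on presheaves, show that it descends to flagged $\omega$-categories (Proposition \ref{prop:descends}), and compare it with the fiber over $\nu$ (Proposition \ref{prop:fiber}). Theorem A and the general form of Theorem B then follow quickly.

We identify $\Psh(\Theta)_{/C}$ with $\Psh(\Theta/C)$, so that $X(x)$ is the space of lifts to $X$ of $x\colon\theta\to C$. We identify $\cT_\nu$ with $\cE_d$ by Lemma \ref{lem:trivial}. For a cell $\mu$ of dimension $e$ and a presheaf $K$, we write $\Sigma^\mu K$ for the object $\Sigma^eK\to\G_e\xrightarrow{\mu}C$.

\subsection{The functors $Q_\nu$}

\begin{Def}\label{def:Q}
Let $X\in\Psh(\Theta/C)$.
\begin{enumerate}
\item Let $GX\in\Psh(\Theta)$ be the left Kan extension of $X|_{\cT_\nu}$ along $r\colon\cT_\nu\to\Theta$.
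\item Let $X^+\to X$ be the left Kan extension of $X|_{\cP_\nu}$ back to $\Theta/C$. Thus $X^+$ is the colimit of all $\theta\to X$ which lie over proper decompositions of $\nu$.
\item Put $M_\nu=LG(C^+)$ and
\[ Q_\nu X=L\bigl(GX\cup_{G(X^+)}G(C^+)\bigr)\in(\Catf)_{M_\nu/}. \]
\item Let $F_\nu X\in\Psh(\Theta)$ be the presheaf $\zeta\mapsto X(\Sigma^\nu\zeta)$.
\end{enumerate}
\end{Def}

The functors $G$ and $(-)^+$ preserve colimits. Hence so does $Q_\nu$, as a functor from presheaves to $(\Catf)_{M_\nu/}$. It depends only on the restriction of $X$ to $\cN_\nu$.

Since $r$ has a fully faithful right adjoint, the functor $r^*\colon\Psh(\Theta)\to\Psh(\cT_\nu)$ is fully faithful, and it sends $\zeta$ to the presheaf represented by $\Sigma^\nu\zeta$. Consequently
\begin{equation}\label{eq:G}
X|_{\cT_\nu}\simeq r^*K\quad\Longrightarrow\quad GX\simeq K .
\end{equation}
For example $GC$ is terminal, and therefore $Q_\nu C$ is terminal.

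\begin{lem}\label{lem:susp}
We have $Q_\nu(\Sigma^\nu K)\simeq M_\nu\amalg LK$, naturally in $K$. If $\mu\ne\nu$, then $Q_\nu$ inverts $\Sigma^\mu K\to\Sigma^\mu K'$ for every map $K\to K'$.
\end{lem}
\begin{proof}
The object $\Sigma^\nu\emptyset=\partial\G_d$ restricts to the empty presheaf on $\cN_\nu$. So the functor $K\mapsto(\Sigma^\nu K)|_{\cN_\nu}$ preserves colimits. For representable $K$, its value is $r^*K$ on $\cT_\nu$, and is empty on $\cP_\nu$ by Lemma \ref{lem:trivial}. The same then holds for all $K$, and the first claim follows from \eqref{eq:G}.

A map $\theta\to\Sigma^\mu\zeta$ which does not factor through $\Sigma^\mu\emptyset$ has composite $\mu$ in $C$. So for $\mu\neq\nu$, the map $\Sigma^\mu\emptyset\to\Sigma^\mu K$ is an equivalence on $\cN_\nu$ when $K$ is representable, and hence for all $K$.
\end{proof}

\begin{prop}\label{prop:descends}
The functor $Q_\nu$ factors through $L$, and $Q_\nu\colon(\Catf)_{/C}\to(\Catf)_{M_\nu/}$ preserves colimits.
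\end{prop}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:descend} for $x\colon\theta\to C$.

If $x\notin\cN_\nu$, then $\theta^\circ\to\theta$ is an isomorphism on $\cN_\nu$, so $Q_\nu$ inverts it.

If $x\in\cP_\nu$, then $\theta^+=\theta$, so $Q_\nu\theta=M_\nu$. No atom lies over $\nu$, so $\Sp\theta$ is empty on $\cN_\nu$, and $Q_\nu\Sp\theta=M_\nu$ also. Both are initial in the coslice, so $Q_\nu$ inverts the spine inclusion.

If $x\in\cT_\nu$, then $\theta$ and $\Sp\theta$ are empty on $\cP_\nu$. It therefore suffices to show that $LG$ inverts the spine inclusion. Put $\zeta=r(x)$. The section $s$ of Lemma \ref{lem:E} gives a square over $C$:
\[
\begin{tikzcd}
\Sigma^\nu\Sp\zeta\ar[r]\ar[d] & \Sp\theta\ar[d]\\
\Sigma^\nu\zeta\ar[r,"s"] & \theta.
\end{tikzcd}
\]
The top map is an isomorphism on $\cN_\nu$, because its image contains every atom over $\nu$. The bottom map is inverted by $G$, because $r(s)$ is inverse to $r(u)$. So $G$ sends the right-hand map to $\Sp\zeta\to\zeta$, which $L$ inverts.
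\end{proof}

\begin{Def}
We say that $E\in(\Catf)_{/C}$ is \emph{contractible over} a cell $\mu$ if $E(\mu\colon\G_m\to C)$ is contractible for every $m\ge\dim\mu$.
\end{Def}

By the Segal condition, $E\to C$ is an equivalence if and only if $E$ is contractible over every cell.

\begin{prop}\label{prop:fiber}
Let $E\in(\Catf)_{/C}$ be contractible over every proper factor of $\nu$. Then $F_\nu E$ lies in $\Catf$, and it is complete if $E$ is. There is a canonical map $\Sigma^\nu F_\nu E\to E$, and the map $F_\nu E\to Q_\nu E$ which it induces by Lemma \ref{lem:susp} is an equivalence.
\end{prop}
\begin{proof}
Suppose that all cells in the image of a map $\partial\G_m\to C$ are proper factors of $\nu$. Then its space of lifts to $E$ is contractible, by induction on $m$. It follows that attaching a globe over a proper factor of $\nu$ to a presheaf does not change its space of maps to $E$ over $C$.

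In particular, the boundary $\partial\G_d\to C$ of $\nu$ lifts uniquely to $E$. So $F_\nu E$ is the fiber over $\nu$ of the map between the corresponding iterated hom-categories of $E$ and $C$. This proves the first assertion. Evaluation gives the map $\Sigma^\nu F_\nu E\to E$.

If $x\colon\theta\to C$ lies in $\cP_\nu$, then $\Sp\theta$ is built from globes over proper factors of $\nu$. So $E(x)$ is contractible. Hence $E^+\simeq C^+$ and $Q_\nu E\simeq LGE$.

If $x$ lies in $\cT_\nu$ and $\zeta=r(x)$, then $\Sp\theta$ is obtained from $\Sigma^\nu\Sp\zeta$ by attaching globes over proper factors. So $s^*\colon E(x)\to E(\Sigma^\nu\zeta)$ is an equivalence, and therefore so is $u^*$. This says that the evaluation map restricts to an equivalence $r^*F_\nu E\to E|_{\cT_\nu}$. We conclude by \eqref{eq:G}.
\end{proof}

\begin{cor}[Nakayama lemma]\label{cor:nakayama}
Let $E\in(\Catf)_{/C}$, and let $S$ be a set of cells closed under factors. If $Q_\mu E$ is terminal for all $\mu\in S$, then $E$ is contractible over all $\mu\in S$. If $E$ is complete, it suffices that the completions of the $Q_\mu E$ be terminal.
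\end{cor}
\begin{proof}
Use induction along the factor order, which is allowed by (W1). If $E$ is contractible over the proper factors of $\mu$, then $F_\mu E\simeq Q_\mu E$, and this object is complete if $E$ is. Under either hypothesis $F_\mu E$ is terminal. Evaluating it on globes shows that $E$ is contractible over $\mu$.
\end{proof}

\subsection{Colimits and cell structures}

\begin{thm}\label{thm:criterion}
Let $(X_i)$ be any small diagram in $(\Catf)_{/C}$.
\begin{enumerate}
\item The map $\colim_iX_i\to C$ is an equivalence in $\Catf$ if and only if, for every $\nu$, the colimit of the $Q_\nu X_i$ in $(\Catf)_{M_\nu/}$ is terminal.
\item This map is an equivalence after completion if and only if each of these colimits is terminal after completion.
\end{enumerate}
\end{thm}
\begin{proof}
Put $E=\colim_iX_i$. By Proposition \ref{prop:descends}, the colimits in question are the $Q_\nu E$. As $Q_\nu C$ is terminal, (1) follows from Corollary \ref{cor:nakayama}.

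Consider a Rezk map $\Sigma^kJ\to\G_k$ over $C$. The map $\G_k\to C$ is a cell $\mu$ of some dimension $e\le k$, and the given map is $\Sigma^\mu$ applied to the Rezk map $\Sigma^{k-e}J\to\G_{k-e}$. By Lemma \ref{lem:susp}, it is inverted by $Q_\nu$ followed by completion. This composite preserves colimits and $C$ is complete, so it also inverts the completion map $E\to\widehat E$. Now apply Corollary \ref{cor:nakayama} to $\widehat E$.
\end{proof}

\begin{thm}\label{thm:cells}
Choose a well-ordering $(\nu_\alpha)_{\alpha<\kappa}$ of the cells of $C$ which refines the factor order. There is a continuous sequence $(E_\alpha)_{\alpha\le\kappa}$ in $(\Catf)_{/C}$ with $E_0=\emptyset$ and $E_\kappa\simeq C$, together with pushouts
\[
\begin{tikzcd}
L\Sigma^dM_\nu\ar[r]\ar[d] & \G_d\ar[d]\\
E_\alpha\ar[r] & E_{\alpha+1},
\end{tikzcd}
\]
where $\nu=\nu_\alpha$ and $d=\dim\nu$.
\end{thm}
\begin{proof}
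We construct $E_\alpha$ so that $Q_{\nu_\gamma}E_\alpha$ is terminal for $\gamma<\alpha$, and is the initial object $M_{\nu_\gamma}$ for $\gamma\geq\alpha$. This holds for $E_0$, and passes to limit stages by Proposition \ref{prop:descends}.

Given $E_\alpha$, put $\nu=\nu_\alpha$. By Corollary \ref{cor:nakayama}, $E_\alpha$ is contractible over the proper factors of $\nu$. Proposition \ref{prop:fiber} gives $F_\nu E_\alpha\simeq Q_\nu E_\alpha\simeq M_\nu$ and a map $\Sigma^\nu F_\nu E_\alpha\to E_\alpha$. Use this map to define $E_{\alpha+1}$ as the pushout. By Lemma \ref{lem:susp}, this does not change $Q_\mu$ for $\mu\ne\nu$, while
\[ Q_\nu E_{\alpha+1}\simeq Q_\nu E_\alpha\cup_{F_\nu E_\alpha}*\simeq * . \]
Finally, $E_\kappa\simeq C$ by Corollary \ref{cor:nakayama}.
\end{proof}

Thus $M_\nu$ consists of the ways of obtaining $\nu$ as a weak composite of earlier cells. We now compute it.

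\begin{prop}\label{prop:formula}
Suppose that $C$ is monotone. Then $M_\nu\simeq|\Sd(\nu)|$. If $f\colon X\to C$ is a non-collapsing strict functor, then $Q_\nu X$ is, naturally in $X$, the homotopy pushout of spaces
\[ |\Sd(\nu)|\longleftarrow\coprod_{f(c)=\nu}|\Sd(c)|\longrightarrow f^{-1}(\nu). \]
\end{prop}
\begin{proof}
By Observation \ref{obs:wf}, $X$ is well-founded and monotone, and $f$ preserves proper factors. Hence the category of maps $\theta\to X$ over $\cP_\nu$ is $\coprod_{f(c)=\nu}\cP_c$. The presheaf $G(X^+)$ is the colimit of the presheaves $G\theta$ over this category. By Lemma \ref{lem:reduced}, the subcategory $\coprod_c\Sd(c)$ is reflective and therefore final. Its objects lie over $\Sd(\nu)$. By the same lemma they restrict to the terminal presheaf on $\cT_\nu$, so they have $G\theta\simeq*$ by \eqref{eq:G}. Thus $G(X^+)\simeq\coprod_c|\Sd(c)|$. The case $X=C$ computes $M_\nu$.

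A lift to $X$ of $\nu p\in\cT_\nu$ is a trivial decomposition of some $c\in f^{-1}(\nu)$. By Lemma \ref{lem:trivial} it equals $cp$. So $X|_{\cT_\nu}$ is constant with value $f^{-1}(\nu)$, and $GX\simeq f^{-1}(\nu)$. Substitute these values in Definition \ref{def:Q}.
\end{proof}

\begin{cor}\label{cor:explicit}
Suppose that $C$ is monotone, and let $f_i\colon X_i\to C$ be a cocone of non-collapsing strict functors. The following are equivalent:
\begin{enumerate}
\item it is a colimit in $\Catf$;
\item it is a colimit in $\Cat$;
\item for every $\nu$, the square displayed in Theorem B is a homotopy pushout.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prop:formula}, $\colim_iQ_\nu X_i$ is the homotopy pushout of the span in that square. It is a space, so it is already complete. Apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Weak colimits of computads}\label{sec:computads}

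When a category is given by generators and relations, $Q_\nu$ can be read off from the presentation without examining $\Sd(\nu)$. We use this to finish the proof of Theorem B and to prove Theorem C.

\begin{Def}
To \emph{attach a generator of dimension $m$} is to form a pushout in $\Catf$ of $\partial\G_m\to\G_m$. To \emph{attach a relation of dimension $m$} is to form a pushout of the fold map
\[ \partial\G_{m+1}=\G_m\cup_{\partial\G_m}\G_m\longrightarrow\G_m. \]
If the result maps to $C$, we say that the generator or relation \emph{lies over} the resulting cell $\G_m\to C$. A \emph{homotopy computad} is a computad whose skeletal pushouts are preserved by $\sCat\to\Catf$.
\end{Def}

\begin{lem}\label{lem:attach}
Let $C$ be well-founded, and let $\nu$ have dimension $d$. Attaching to $E$ a generator (respectively, a relation) of dimension $m$ over $\nu$ attaches to $Q_\nu E$ a generator (respectively, a relation) of dimension $m-d$. Attaching one over any other cell does not change $Q_\nu E$.
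\end{lem}
\begin{proof}
Over a cell $\mu$ of dimension $e$, the two maps are $\Sigma^\mu$ applied to the corresponding maps in dimension $m-e$. Apply Lemma \ref{lem:susp} and Proposition \ref{prop:descends}.
\end{proof}

Suppose that $C$ is a homotopy computad. Applying the lemma to $C$ itself gives $*\simeq Q_\nu C\simeq M_\nu\amalg\{\text{generators equal to }\nu\}$. So
\begin{equation}\label{eq:M}
M_\nu=\emptyset\ \text{ if $\nu$ is a generator},\qquad M_\nu\simeq*\ \text{ otherwise}.
\end{equation}

\subsection{Colimits of arbitrary shape}

Let $C$ be a homotopy computad, let $\nu$ be a cell of dimension $d$, and let $X$ be a computad over $C$. Write $\lambda_m^\nu X$ for the free abelian group on the $m$-dimensional generators of $X$ over $\nu$. If $g\colon X\to Y$ is a functor over $C$ and $a$ is such a generator, then $[g(a)]\in\lambda_mY$ is a sum of generators over factors of $\nu$. Keeping only those over $\nu$ makes $\lambda_m^\nu$ a functor. Write $\Gen^\nu(X)$ for the basis of $\lambda^\nu_dX$ together with the base point $0$.

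\begin{lem}\label{lem:graded}
For homotopy computads $X$ over $C$ and $k\ge0$, there are natural equivalences
\[ \cofib(\Lambda_kM_\nu\to\Lambda_kQ_\nu X)\simeq\lambda^\nu_{d+k}X . \]
The pointed sets $\Gen^\nu(X)$ form a subfunctor of $\lambda_d^\nu X$, naturally equivalent to the cofiber of the map of spaces $M_\nu\to(Q_\nu X)_0$.
\end{lem}
\begin{proof}
Put $m=d+k$, and write $\Phi X$ for the left-hand side. By Lemma \ref{lem:attach} and \eqref{eq:chains}, $\Phi X$ is the free abelian group on the $m$-dimensional generators over $\nu$. Only naturality needs proof.

A cell $c$ of $X$ over $\nu$, of dimension at most $m$, defines a map $\Z=\Phi\G_m\to\Phi X$, and hence an element $\phi(c)$. Set $\phi(c)=0$ for cells over proper factors of $\nu$. The elements $\phi(c)$ are natural in $X$. So it suffices to show that $\phi(c)$ is the part of $[c]\in\lambda_mX$ over $\nu$, which we do by induction along the factor order of $X$.

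This is clear if $c$ is an $m$-dimensional generator. Both sides vanish if $c$ lies over a proper factor of $\nu$, or if $\dim c<m$. In the remaining case $c=b\circ_ja$, where $j<m$ and $a,b$ are proper factors of $c$, and we must show that $\phi(c)=\phi(a)+\phi(b)$. Consider the corresponding map $\theta=\G_m\cup_{\G_j}\G_m\to X$. If it lies over $\cP_\nu$, then $\Phi\theta=0$ and all three terms vanish. Otherwise it lies over $\cT_\nu$, where $\Phi=\Lambda_k\circ r$. If $j<d$, then exactly one of $a,b$ lies over $\nu$, and $r$ sends its globe and the big cell to the same map $\G_k\to r(\theta)=\G_k$. If $j\ge d$, then $r(\theta)=\G_k\cup_{\G_{j-d}}\G_k$, and the equation is a defining relation of $\lambda_k$.

By Lemma \ref{lem:attach} and Corollary \ref{cor:core}, the cofiber of $M_\nu\to(Q_\nu X)_0$ is the pointed set $\Gen^\nu(X)$. It embeds naturally in its group of reduced chains, which is $\Phi X$ for $k=0$. This proves the last assertion.
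\end{proof}

\begin{thm}\label{thm:computads}
Let $X_i\to C$ be a cocone of homotopy computads.
\begin{enumerate}
\item It is a colimit in $\Catf$ if and only if it is a colimit in $\sCat$ and, for every cell $\nu$ of $C$:
\begin{enumerate}
\item[(a)] $\hocolim_i\Gen^\nu(X_i)\to\Gen^\nu(C)$ is an equivalence of pointed spaces, and
\item[(b)] $\hocolim_i\lambda_m^\nu X_i$ vanishes in $D(\Z)$ for all $m>\dim\nu$.
\end{enumerate}
\item Suppose that the functors $X_i\to C$ are non-collapsing. Then the cocone is a colimit in $\Catf$ if and only if it is a colimit in $\Cat$, if and only if $\hocolim_i\Gen(X_i)\to\Gen(C)$ is an equivalence of pointed spaces.
\end{enumerate}
\end{thm}
\begin{proof}
Let $E$ be the colimit in $\Catf$, and put $K=Q_\nu E$. By Lemma \ref{lem:graded} and \eqref{eq:M}, condition (a) says that $K_0$ is contractible, and condition (b) says that $\Lambda_kK=0$ for $k\ge1$. So the conditions in (1) are necessary. Conversely, if the cocone is a strict colimit, then $\tau E\cong C$. Lemma \ref{lem:ordinary}, applied to $\tau Q_\nu$, shows that $\tau K$ is terminal. Given (a) and (b), $K$ is then terminal by Lemma \ref{lem:hurewicz}, and Theorem \ref{thm:criterion} applies.

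In (2), each $Q_\nu X_i$ is a set, by Lemma \ref{lem:attach}. So $K$ is a space. By Theorem \ref{thm:criterion}, both colimit conditions are equivalent to (a) holding for all $\nu$. Non-collapsing functors preserve proper factors, so a cell of $X_i$ over $\nu$ which is not a generator has no generator over $\nu$ as a factor. Hence $\Gen(X_i)=\bigvee_\nu\Gen^\nu(X_i)$, naturally in $i$. A wedge of pointed maps is an equivalence if and only if each summand is.
\end{proof}

\subsection{Coherence by counting}

\begin{Def}
A \emph{finite presentation} is an object $E\in\Catf$ together with a construction of it from $\emptyset$ by attaching finitely many generators and relations, in any order. Its \emph{deficiency} $\df E$ is the number of generators minus the number of relations. It \emph{presents} the strict $\omega$-category $\tau E$, and it is \emph{coherent} if $E\to\tau E$ is an equivalence.
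\end{Def}

Applying $\tau$ gives a presentation of $\tau E$ in the ordinary sense. The intermediate stages of $E$ need not be strict.

\begin{thm}\label{thm:count}
Let $C$ be a well-founded strict $\omega$-category with a finite coherent presentation $E'$. Let $E$ be any finite presentation of $C$. Then $\df E\le\df E'$, with equality if and only if $E$ is coherent.
\end{thm}
\begin{proof}
Fix a cell $\nu$ of dimension $d$ and an integer $k\ge0$. For $X$ over $C$, put
\[ \Phi X=\cofib(\Lambda_kM_\nu\to\Lambda_kQ_\nu X). \]
A fold map is a retraction of the attachment of a generator of the same dimension. So by \eqref{eq:chains}, the cofiber of its image under $\Lambda_k$ is $\Z[1]$ for a relation of dimension $k$, and is zero otherwise. By Lemma \ref{lem:attach}, $\Phi E$ has a finite filtration with one quotient $\Z$ for each generator, and one quotient $\Z[1]$ for each relation, of dimension $d+k$ over $\nu$. The same holds for $\Phi E'\simeq\Phi C$. Consider
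\[ N_{\nu,k}=\cofib(\Phi E\to\Phi C)\simeq\cofib\bigl(\Lambda_kQ_\nu E\to\Lambda_k(*)\bigr). \]
By the first description, $N_{\nu,k}$ is a perfect complex whose homology with coefficients in any field lies in degrees $0$, $1$ and $2$. Lemma \ref{lem:ordinary}, applied to $H_0\Lambda_kQ_\nu$, shows that $\Lambda_kQ_\nu E\to\Lambda_k(*)$ is an isomorphism on $H_0$. As $\Lambda_k(*)$ is discrete, the integral homology of $N_{\nu,k}$ vanishes in degrees $0$ and $1$. By the universal coefficient theorem, $N_{\nu,k}\simeq\Z^{n_{\nu,k}}[2]$ for some $n_{\nu,k}\geq0$. Each generator and each relation contributes to exactly one pair $(\nu,k)$. Taking Euler characteristics therefore gives
\[ \df E'-\df E=\sum_{\nu,k}n_{\nu,k}\ \ge\ 0 . \]
If $E$ is coherent, every $N_{\nu,k}$ vanishes and equality holds.

Conversely, suppose that equality holds, and put $K=Q_\nu E$. Then every $N_{\nu,k}$ vanishes. So $\Lambda_kK=0$ for $k\ge1$, and the space $K_0$ has the homology of a point. Also $\tau K$ is terminal, by Lemma \ref{lem:ordinary}. It remains to see that $K_0$ is contractible.

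On spaces of objects, a generator of dimension $0$ adds a point, and a relation of dimension $0$ attaches an edge. Those of higher dimension have no effect. Thus the contractible space $(Q_\nu E')_0$ is obtained from $(M_\nu)_0$ by adding points and edges. Each component of $(M_\nu)_0$ is a homotopy retract of any space so obtained, and hence is contractible. Now $K_0$ is also obtained from $(M_\nu)_0$ by adding points and edges, so it is equivalent to a graph. Being acyclic, it is contractible. By Lemma \ref{lem:hurewicz}, $K$ is terminal, and by Corollary \ref{cor:nakayama}, $E\simeq C$.
\end{proof}

For monotone categories, the hypothesis of Theorem \ref{thm:count} has an intrinsic form.

\begin{cor}
A well-founded monotone $C$ has a finite coherent presentation if and only if every $|\Sd(\nu)|$ is equivalent to a finite set, and all but finitely many of them are contractible. Its deficiency is then $\sum_\nu\bigl(1-\#\pi_0|\Sd(\nu)|\bigr)$.
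\end{cor}
\begin{proof}
Necessity follows from Proposition \ref{prop:formula} and the last paragraph of the preceding proof, since only finitely many points and edges are added in all. For sufficiency, use Theorem \ref{thm:cells}. If $S$ is a finite set, a pushout of $\Sigma^dS\to\G_d$ attaches one generator when $S$ is empty, and $\#S-1$ relations otherwise.
\end{proof}

\begin{cor}\label{cor:pushout}
Let $D$ be the strict pushout of $B\leftarrow A\to C$, and suppose that all four are finite homotopy computads. Then $\#A+\#D\ge\#B+\#C$, and the following are equivalent:
\begin{enumerate}
\item the square is a pushout in $\Catf$;
\item $\#A+\#D=\#B+\#C$;
\item the map $\lambda_mA\to\lambda_mB\oplus\lambda_mC$ is injective for every $m$.
\end{enumerate}
These conditions imply that the square is a pushout in $\Cat$. The converse holds if the four functors are non-collapsing.
\end{cor}
\begin{proof}
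Each of the four computads is a coherent presentation without relations. Let $\emptyset=A_0\to\dots\to A_s=A$ attach the generators of $A$ one at a time. In $\Catf$, the object $B\cup_{A_j}C$ is obtained from $B\cup_{A_{j-1}}C$ by attaching one relation, which identifies the two images of the $j$th generator. So the pushout in $\Catf$ is a finite presentation of $D$ of deficiency $\#B+\#C-\#A$. Theorem \ref{thm:count} gives the inequality and the equivalence of (1) and (2).

The sequences $\lambda_mA\to\lambda_mB\oplus\lambda_mC\to\lambda_mD\to0$ are exact. The kernels of their first maps are free, and their ranks sum to $\#A+\#D-\#B-\#C$. So (2) is equivalent to (3). Completion preserves pushouts, and the last claim follows from Theorem \ref{thm:computads}(2).
\end{proof}

\begin{cor}[Transfer principle]\label{cor:transfer}
Let $F\colon(\sCat)^t\to\sCat$ preserve colimits in each variable and send $\Theta^t$ to finite homotopy computads. Then $F|_{\Theta^t}$ extends uniquely to a functor $(\Catf)^t\to\Catf$ which preserves colimits in each variable. For $t=1$, the right adjoint of this extension restricts on strict $\omega$-categories to the right adjoint of $F$.
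\end{cor}
\begin{proof}
Extend $F|_{\Theta^t}$ by colimits to a functor $\Psh(\Theta)^t\to\Catf$. We must show that it inverts spine inclusions in each variable, and we may take the other variables to be representable.

If $\theta$ is not a globe, splitting off its last leaf writes it as a strict pushout $\theta'\cup_{\G_j}\G_m$. Here $\theta'\in\Theta$ has fewer leaves, and $\Sp\theta=\Sp\theta'\cup_{\G_j}\G_m$. The face $\G_j\to\G_m$ is a split monomorphism. So $F$ sends this pushout to a strict pushout which satisfies condition (3) of Corollary \ref{cor:pushout}, and which is therefore a pushout in $\Catf$. Induction on the number of leaves proves existence. Uniqueness holds because $\Catf$ is a localization of $\Psh(\Theta)$. For $t=1$, both right adjoints send a strict $X$ to the presheaf $\theta\mapsto\Hom(F\theta,X)$.
\end{proof}

We close with examples which show the limits of these statements.

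\begin{eg}\label{eg:pushouts}
Free categories on graphs are homotopy computads.
\begin{enumerate}
\item Subdividing the first or the second arrow of $[2]$ gives a span $[3]\leftarrow[2]\to[3]$ with strict pushout $[4]$. Neither leg preserves generators. Since $5+9=7+7$, this is a weak pushout.
\item Let $B$ be free on $a,b\colon0\to1$ and $c\colon1\to2$. Let $A\subset B$ be the subcategory freely generated by $a$, $b$, $ca$ and $cb$. Let $A\to C$ be the quotient which identifies $a$ with $b$ and $ca$ with $cb$. The strict pushout is $D=[2]$. Here $\#A+\#D=12$ and $\#B+\#C=11$. So the square is not a pushout in $\Catf$ or in $\Cat$, although one leg is monic.
\item The span $[0]\leftarrow[1]\to[0]$ has strict pushout $[0]$ and fails the count. Its pushout in $\Cat$ is the suspension of the contractible space $|[1]|$, and so is $[0]$. Thus the non-collapsing hypothesis in the last claim of Corollary \ref{cor:pushout} is needed.
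\end{enumerate}
\end{eg}

\begin{eg}\label{eg:ret}
The walking retraction has a presentation $E'$ with arrows $b\colon0\to1$ and $a\colon1\to0$ and the relation $ab=1$. This presentation is coherent by \cite[Proposition 4.4.5.6]{Lur}. Form $E$ by adding a generator $x\colon0\to0$ and the relation $bx=b$. Then $E$ presents the same strict category and has the same deficiency.

Map $E'$ to the $\infty$-category of spaces by the retraction $*\to S^1\to*$. The space of extensions of this functor to $E$ is $\Omega S^1$, which is not contractible. So $E'\to E$ is not an equivalence, and $E$ is not coherent. Hence well-foundedness cannot be dropped from Theorem \ref{thm:count}, even for finite $1$-categories with no nontrivial isomorphisms.
\end{eg}

\end{document}
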